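\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\alg}{\mathrm{ALG}_S}
\newcommand{\clog}[1]{\lceil \log #1 \rceil}
\newcommand{\ceil}[1]{\lceil #1 \rceil}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\poly}{poly}

\begin{document}
\title{Fully-Dynamic Coresets without Phases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  A coreset is a small weighted subset of the input on which every solution has
  nearly its true cost.  Henzinger and Kale showed that any static coreset
  construction can be made fully dynamic with $O(\log n)$ calls to it per update
  in the worst case, where $n$ is the current number of points.  The parameters
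  of these calls depend on $n$.  To keep them up to date, their algorithm works
  in phases, sweeps its tree with two refresh pointers, and reconciles weights
  that were rounded in different phases.

  We give a short proof of their theorem, with the same bounds, that uses none
  of these mechanisms.  In a heap-shaped tree, ordinary insertions and deletions
  already recompute every internal node before $n$ can double or halve.  So it
  is enough for each call to use the current value of $n$.  Rational weights are
  handled by rounding each of them once, in a way that does not depend on $n$.
\end{abstract}

\section{Introduction}
\label{sec:intro}
Many clustering tasks come with more data than one can afford to process
repeatedly.  A common remedy is to compress the data into a \emph{coreset} and to
work with that instead.  Consider a problem whose input is a weighted set $X$ of
points and in which each solution $S$ has a cost $\cost(S,X)$; in $k$-median, for
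example, $S$ is a set of $k$ centers and the cost is the weighted sum of the
distances to $S$.  A reweighted subset $C$ of $X$ is an \emph{$\eps$-coreset} of
$X$ if
\[
  (1-\eps)\cost(S,C) \le \cost(S,X) \le (1+\eps)\cost(S,C)
  \qquad\text{for every solution } S.
\]

In the \emph{fully-dynamic} setting, points are inserted, deleted, and
reweighted, and a coreset of the current input has to be available after each
such update.  For insertions alone, the merge-and-reduce technique of Har-Peled
and Mazumdar~\cite{HM04}, which goes back to Bentley and Saxe~\cite{BS80},
obtains such an algorithm from any static construction.  Henzinger and
Kale~\cite{HK20} gave a transformation that also supports deletions and has
worst-case update time.  We give a simpler proof of their main theorem, which
reads informally as follows (Theorem~\ref{thm:main} is the precise version).

\begin{theorem}[Henzinger and Kale]
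  \label{thm:informal}
  Consider a problem with a linear cost function.  Suppose that, on $n_s$ points
  with integer weights of sum $W_s$, a static algorithm takes time
  $t(n_s,\eps_s,\lambda_s,W_s)$ and returns at most $s(\eps_s,\lambda_s,W_s)$
  points, with integer weights of sum at most $(1+\delta)W_s$, that form an
  $\eps_s$-coreset with probability at least $1-\lambda_s$.

  Then, for a fully-dynamic input with rational weights, one can maintain at
  most $s(\eps/3,\lambda/2,W)$ points that form an $\eps$-coreset with
  probability at least $1-\lambda$.  Each update makes $O(\log n)$ calls to the
  static algorithm.  Each call has $\eps_s=\Omega(\eps/\log n)$ and
  $\lambda_s=\Omega(\lambda/n)$, and receives at most
  $2s(\Omega(\eps/\log n),\Omega(\lambda/n),W)$ points.  Here $n$ is the current
  number of points and $W=(1+\delta)^{\clog{2n}}\poly(n)/\eps$.
\end{theorem}

\paragraph{Our technique}
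We keep the tree of~\cite{HK20}.  The points sit at the leaves of a complete
binary tree, and an internal node stores a coreset of the union of its children's
sets.  An update changes a constant number of leaves, and their ancestors are
recomputed.  If $n$ were fixed and the weights were integers, there would be
little more to say.

The difficulty is that a node must be computed with error about $\eps/\log n$ and
failure probability about $\lambda/n$.  A node computed when $n$ was much smaller
is not accurate or reliable enough, and one computed when $n$ was much larger may
store too many points.  Our main observation is that neither can happen.  Number
the nodes as in a binary heap.  Whenever the number of points moves between $m$
and $m+1$, node $m$ gains or loses its children, so it is recomputed along with
its ancestors.  Node $i$ is therefore recomputed whenever the number of points
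passes one of $i,2i,4i,\dots$, and a number larger than $i$ cannot double or
halve without passing one of these.

For the weights, we round each input weight to a fraction whose denominator is a
power of two, chosen by looking only at that weight and at $\eps$.  The common
denominator needed at a node is then the larger of the denominators of its
children, and no weight is ever rounded again.

\paragraph{Adaptive adversaries and space}
Outside the statement of their theorem, Henzinger and Kale say that their
algorithm tolerates an adaptive adversary and can be run in linear space.  The
probability bound in their proof, as in our proof of Theorem~\ref{thm:main}, is a
union bound over the calls whose results are currently stored.  This argument
treats the update sequence as fixed, since an adaptive adversary can influence
which results stay in the tree.  Section~\ref{sec:adaptive} proves the same
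guarantee against an adaptive adversary, at the price of recomputing two more
paths per update.  Section~\ref{sec:space} deals with space.  The proof of
Theorem~\ref{thm:main} needs neither section.

\paragraph{Comparison to prior work}
The tree, the rules for inserting and deleting a leaf, and the final call that
shrinks the root's set are all taken from~\cite{HK20}.  That work in turn extends
the amortized dynamization of Agarwal, Har-Peled, and Varadarajan~\cite{AHV04}
(see also~\cite{HM04}) and is related to the sparsification technique of Eppstein
et al.~\cite{EGIN97}.  The way errors accumulate along the tree is the standard
merge-and-reduce calculation.

What we remove are the phases, the refresh pointers, the argument that these
pointers reach every surviving leaf in time, the two generations of denominators,
and the size threshold that decides whether a node calls the static algorithm.
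In their place we have Lemma~\ref{lem:fresh} and one rounding rule.  The later
account by Henzinger, Saulpic, and Sidl~\cite{HSS23} also uses phases: it
rebuilds the tree at the start of each, which gives an amortized bound, and
refers to~\cite{HK20} for the worst case.  We know of no earlier proof that
avoids scheduled rebuilding.  The numbering of the nodes is that of Williams's
heap~\cite{Wil64}.  Letting the growth of a structure sweep through it is
reminiscent of Litwin's linear hashing~\cite{Lit80}, and aligning power-of-two
denominators is familiar from floating-point arithmetic.

\subsection{Further Related Work}
Henzinger and Kale apply their theorem as a black box to Chen's
construction~\cite{Che09} for $k$-median and $k$-means, and that application
follows equally from our version.  They also prove sharper bounds for these two
problems by an additional argument, as well as lower bounds; we do not revisit
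those.  Wang, Guo, and Ding~\cite{WGD21} use the same framework for problems with
outliers.  For $k$-median and $k$-means specifically, update time $\tilde O(k)$
was later obtained by Bhattacharya et al.~\cite{BCLP23} for constant-factor
solutions and by Dupr\'e la Tour, Henzinger, and Saulpic~\cite{DHS24} for
coresets.  Braverman et al.~\cite{BHMSSZ21} showed that merge-and-reduce is
robust to an adaptive adversary when there are only insertions.

\section{Preliminaries}
\label{sec:prelim}
Logarithms are to base $2$, weights are nonnegative, and $\eps,\lambda\in(0,1]$.
Solutions come from a fixed set.  The cost function is \emph{linear}: for a set
$X$ with weights $w$,
\[
  \cost(S,X)=\sum_{x\in X}w(x)\cost(S,x),\qquad\text{where }\cost(S,x)\ge 0.
\]
This is the sense in which linearity is used in~\cite{HK20}, whose scaling and
rounding steps also take the cost of a point to be proportional to its weight.
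We write $qX$ for $X$ with all weights multiplied by $q>0$.  If $C$ is an
$\eps$-coreset of $qX$, then $q^{-1}C$ is an $\eps$-coreset of $X$.

\paragraph{The static algorithm}
A call $\alg(Y,\eps_s,\lambda_s)$ receives a set $Y$ of $n_s$ points with integer
weights of sum $W_s$, and it takes time $t(n_s,\eps_s,\lambda_s,W_s)$.  It always
returns at most $s(\eps_s,\lambda_s,W_s)$ of these points, with integer weights
of sum at most $(1+\delta)W_s$, where $\delta\ge0$.  The call \emph{fails} if the
result is not an $\eps_s$-coreset of $Y$.  Each call uses new random bits and
fails with probability at most $\lambda_s$.  As in~\cite{HK20}, the functions $s$
and $t$ are \emph{well-behaved}: they do not decrease when $n_s$ or $W_s$ grows,
or when $\eps_s$ or $\lambda_s$ shrinks.  We use the usual conventions $s\ge1$
and $t\ge n_s$.

\paragraph{The computational model}
We work in the model of~\cite{HK20}.  The input $X$ is initially empty, and an
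update inserts, deletes, or reweights one point.  Let $n$ be the number of points
after the current update.  At all times, every weight in $X$ is a fraction $a/b$
with integers $0\le a\le(2n)^c$ and $1\le b\le(2n)^c$, for a constant $c$.  The
machine is a RAM with words of $\Theta(\log n)$ bits, and a step that handles a
weight is charged the number of words that the weight occupies.

\section{A Dynamic Coreset}
\label{sec:dynamic}
An empty input has an empty tree and an empty output, so let $n\ge1$.  The tree
has nodes $1,\dots,2n-1$.  A node $i<n$ is internal and has children $2i$ and
$2i+1$.  The nodes $n,\dots,2n-1$ are leaves and hold one point each.  Node $i$
has depth $\lfloor\log i\rfloor$, so the tree has height $h=\clog{n}$.

Each node $i$ stores a power of two $q_i$ and a weighted set $C_i$ such that
$q_iC_i$ has integer weights; these integers are what we keep in memory.  Let
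\[
  \eps_n=\frac{\eps}{6\clog{2n}}\qquad\text{and}\qquad
  \lambda_n=\frac{\lambda}{4n}\,.
\]
To \emph{recompute} node $i$ means the following.
\begin{itemize}
  \item If $i$ is a leaf whose point has weight $a/b$, let $q_i$ be the least
  power of two that is at least $6b\ceil{1/\eps}$, and let $C_i$ be this point
  with weight $\ceil{q_ia/b}/q_i$.
  \item If $i$ is internal, then, with the current value of $n$, let
  \[
    q_i=\max\{q_{2i},q_{2i+1}\}\qquad\text{and}\qquad
    C_i=q_i^{-1}\,\alg\bigl(q_i(C_{2i}\cup C_{2i+1}),\,\eps_n,\,\lambda_n\bigr).
  \]
  The input to this call has integer weights because $q_{2i}$ and $q_{2i+1}$
  divide $q_i$.
\end{itemize}

An update first changes the leaves (see Figure~\ref{fig:tree}).
\begin{itemize}
  \item \emph{Insertion, from $m$ to $m+1$ points.}  Move the point of leaf $m$
  to a new leaf $2m$, and put the new point in a new leaf $2m+1$.
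  \item \emph{Deletion, from $m+1$ to $m$ points.}  Swap the point to be deleted
  with the point of leaf $2m+1$.  Then move the point of leaf $2m$ to node $m$,
  and remove the nodes $2m$ and $2m+1$.
  \item \emph{Weight change.}  Write the new weight in the point's leaf.
\end{itemize}
(For $m=0$, just create or remove leaf $1$.)  Next, we recompute the leaves of
the new tree that were written to and all their ancestors, bottom-up and once
each.  The internal nodes among these lie on at most two paths from the root.
Finally, we make the \emph{outer} call and output
\[
  C=q_1^{-1}\,\alg(q_1C_1,\,\eps/3,\,\lambda/2).
\]
This is the whole algorithm.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[level distance=9mm,
  level 1/.style={sibling distance=20mm},
  level 2/.style={sibling distance=10mm},
  inn/.style={circle,draw,minimum size=6mm,inner sep=0pt},
  lf/.style={rectangle,draw,minimum size=5.5mm,inner sep=0pt},
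  mk/.style={fill=black!15}]
  \node[inn] at (0,0) {1}
    child {node[inn] {2} child {node[lf] {4}} child {node[lf] {5}}}
    child {node[lf] {3}};
  \draw[thick,->] (2.1,-0.9) -- node[above] {insert} (3.7,-0.9);
  \node[inn,mk] at (6,0) {1}
    child {node[inn] {2} child {node[lf] {4}} child {node[lf] {5}}}
    child {node[inn,mk] {3} child {node[lf,mk] {6}} child {node[lf,mk] {7}}};
\end{tikzpicture}
\caption{Going from $3$ to $4$ points splits leaf $3$.  The shaded nodes are
  recomputed.}
\label{fig:tree}
\end{figure}

The \emph{live} call of an internal node $i$ is the call that produced the
current $C_i$.  Whenever a node is recomputed, so is its parent.  Hence, after
each update, the input of every live call is formed from the \emph{current} sets
of the two children.  Only the value of $n$ used by the call can be out of date,
and the next lemma says that it is off by less than a factor of two.

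\begin{lemma}
  \label{lem:fresh}
  After each update, every live call has parameters $\eps_{n'}$ and
  $\lambda_{n'}$ for some $n'$ with $n/2<n'<2n$.
\end{lemma}
\begin{proof}
  Let $i<n$ be an internal node, and let $j$ be the number among
  $i,2i,4i,\dots$ with $j<n\le 2j$.  An update that moves the number of points
  between $m$ and $m+1$, in either direction, recomputes node $m$ and its
  ancestors.  For $m=j$ and for $m=2j$, these include $i$.  So $i$ was
  recomputed by the update in which the number of points last entered the
  interval $(j,2j]$.  The live call of $i$ was made in that update or later, so
  $n'$ lies in $(j,2j]$, as does $n$.
\end{proof}

\begin{theorem}
  \label{thm:main}
  Let $\alg$ be as in Section~\ref{sec:prelim}, and put
  \[
    N=2n,\qquad W=(1+\delta)^{\clog{N}}N^{2c+5}\ceil{1/\eps},\qquad
    s^*=s\left(\frac{\eps}{6\clog{2N}},\frac{\lambda}{4N},W\right).
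  \]
  On rational-weighted inputs, the algorithm above always maintains a weighted
  set of at most $s(\eps/3,\lambda/2,W)$ points.  After any given sequence of
  updates, this set is an $\eps$-coreset of the input with probability at least
  $1-\lambda$.  The worst-case update time is
  \[
    O\left(t\left(2s^*,\frac{\eps}{6\clog{N}},\frac{\lambda}{2N},W\right)
      \cdot\left(1+\log(1+\delta)+\frac{\log\eps^{-1}}{\log N}\right)
      \cdot\log N\right).
  \]
\end{theorem}

The formal statement in~\cite[Section~3]{HK20} has the same bounds, with an
unspecified constant in place of $2c+5$ and a number $n_p\in[8n/3,8n]$ in place
of $N$.  Since $N\le n_p$ and $s$ and $t$ are well-behaved,
Theorem~\ref{thm:main} implies it.

\begin{proof}
  Consider the state after an update.  Let $h_i\le h$ be the height of node $i$,
  and let $X_i$ be the set of points in its subtree, with their true weights.

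  \medskip\noindent\emph{Success probability.}
  The update sequence alone determines which calls are live.  There are $n-1$ of
  them, and by Lemma~\ref{lem:fresh} each fails with probability at most
  $\lambda/(2n)$.  The outer call fails with probability at most $\lambda/2$.
  So, with probability at least $1-\lambda$, none of these calls fails.

  \medskip\noindent\emph{Quality.}
  Suppose that none of them fails.  By Lemma~\ref{lem:fresh}, every live call has
  error parameter at most $\eta=\eps/(6h)$; if $n=1$, there is no live call and
  we take $\eta=0$.  We claim that for every solution $S$ and every node $i$,
  \begin{equation}
    \label{eq:quality}
    (1-\eps/6)(1-\eta)^{h_i}\cost(S,C_i)\le\cost(S,X_i)
    \le(1+\eta)^{h_i}\cost(S,C_i).
  \end{equation}
  At a leaf, rounding leaves a zero weight unchanged and raises a weight
  $w=a/b>0$ by at most $1/q_i\le\eps/(6b)\le\eps w/6$, which
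  gives~\eqref{eq:quality}.  At an internal node, add the inequalities for the
  two children, whose heights are at most $h_i-1$, and use that $C_i$ is an
  $\eta$-coreset of $C_{2i}\cup C_{2i+1}$.  This proves the claim.

  At the root we have $X_1=X$, $(1-\eta)^h\ge1-\eps/6$, and
  $(1+\eta)^h\le e^{\eps/6}$.  As $C$ is an $(\eps/3)$-coreset of $C_1$, we get
  \[
    (1-\eps/6)^2(1-\eps/3)\cost(S,C)\le\cost(S,X)\le e^{\eps/2}\cost(S,C).
  \]
  The factor on the left is at least $1-\eps$ and the one on the right is at
  most $1+\eps$, so $C$ is an $\eps$-coreset of $X$.

  \medskip\noindent\emph{Weights and sizes.}
  The remaining bounds hold whether or not calls fail.  Every $q_i$ equals the
  value at some current leaf, so $q_i\le12N^c\ceil{1/\eps}\le W$.  Each rounded
  weight is at most $2N^c$, so together they sum to at most $N^{c+1}$.  Each of
  the $h$ levels of calls, and then the outer call, increases total weight by a
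  factor of at most $1+\delta$.  Hence the integer input and output of every
  live call, and of the outer call, have total weight at most
  \[
    12N^c\ceil{1/\eps}\cdot N^{c+1}\cdot(1+\delta)^{h+1}\le W,
  \]
  where we used $12\le N^4$ and $h+1=\clog{N}$.  It follows that
  $|C|\le s(\eps/3,\lambda/2,W)$.  With Lemma~\ref{lem:fresh}, it also follows
  that $|C_i|\le s(\eps_{2n},\lambda_{2n},W)=s^*$ for every node $i$.

  \medskip\noindent\emph{Update time.}
  The update made at most $2h$ calls at internal nodes, all of which are now
  live, and the outer call.  Each received at most $2s^*$ points of total weight
  at most $W$ and had parameters at least $\eps_n$ and $\lambda_n$.  So each took
  $O(t(2s^*,\eps_n,\lambda_n,W))$ steps, including the copying and shifting that
  form its input.  Finding the affected leaves through a balanced search tree on
  the points, and rewriting them, takes $O(\log N)$ steps.  All numerators and
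  denominators are at most $W$, so a step costs
  $O(\log W/\log N)=O(1+\log(1+\delta)+\log\eps^{-1}/\log N)$.  Multiplying these
  bounds finishes the proof.
\end{proof}

\subsection{Adaptive Adversaries}
\label{sec:adaptive}
Suppose now that each update is chosen by an adversary who has seen all the
random bits used so far.  Such an adversary can have a node recomputed until its
call fails, and then leave it alone.  To limit this, we make two changes.
\begin{itemize}
  \item We use $\lambda_n=\lambda/(16n)$.
  \item In update number $\tau$, the bottom-up pass also covers two more
  root-to-leaf paths.  Their left and right turns are the binary digits of
  $2\tau$ and of $2\tau+1$, read from the least significant digit and padded with
  zeros.
\end{itemize}
This order of paths is the one that Gentry et al.~\cite{GGHJRW13} use for
eviction in oblivious RAM.

\begin{theorem}
  \label{thm:adaptive}
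  The modified algorithm satisfies the size and time bounds of
  Theorem~\ref{thm:main} with $N=8n$.  For every adaptive adversary and every
  fixed $T$, its output after update $T$ is an $\eps$-coreset with probability
  at least $1-\lambda$.
\end{theorem}
\begin{proof}
  Lemma~\ref{lem:fresh} and the arguments for quality, weights, sizes, and time
  hold for every execution.  They apply with four paths in place of two and with
  the new $\lambda_n$, which accounts for $N=8n$.  It remains to show that,
  with probability at least $1-\lambda/2$, no call that is live after update $T$
  has failed.

  Say that a call made in update $\tau\le T$ at a node of depth $d$ is
  \emph{recent} if $T-\tau<2^{d-1}$.  Every live call is recent.  Indeed, the
  root is recomputed in every update.  For $d\ge1$, the extra paths of any
  $2^{d-1}$ consecutive updates come from $2^d$ consecutive integers, so they
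  visit every node of depth $d$ that exists throughout these updates.

  Fix an execution with at least one recent call, and let $m$ be the largest
  value of $n$ used by such a call.  The node of a recent call is internal, so
  its number is less than $m$ and its depth satisfies $2^d<m$.  Hence all recent
  calls are made in updates $\tau$ with $T-\tau<m/2$.  An update changes $n$ by
  at most one, so they all use values $n>m/2$, and their failure parameters are
  less than $\lambda/(8m)$.  At most $4\cdot2^{d-1}$ recent calls have depth $d$,
  so there are fewer than $4m$ in all.  Thus, in every execution, the failure
  parameters of the recent calls sum to at most $\lambda/2$.

  The input of a call, its parameters, and whether it is recent are all
  determined before it draws its random bits.  The expected number of failed
  recent calls is therefore at most the expectation of this sum, which is at
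  most $\lambda/2$.
\end{proof}

\subsection{Reducing the Space}
\label{sec:space}
Since $|C_i|\le\min\{s^*,|X_i|\}$, the algorithm of Theorem~\ref{thm:main} stores
$O(n\log 2s^*)$ weights.  As in~\cite{HK20}, this drops to $O(n)$ if small
subtrees are treated as single buckets.  Round $n$ up to a power of two when
evaluating $\eps_n$, $\lambda_n$, and $W$, and let
$\sigma=s(\eps_n,\lambda_n,W)$.  When an internal node with at most $\sigma$
leaves below it is recomputed, it makes no call and stores only $q_i$.  Its set
$C_i$ is defined to consist of the rounded points at these leaves, which can be
listed in linear time when needed.  Such a node satisfies~\eqref{eq:quality} just
as a leaf does, and its set has at most $\sigma$ points.

By the proof of Lemma~\ref{lem:fresh}, the internal nodes were last recomputed
with at most three different rounded values of $n$, all between $n/2$ and $4n$.
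So the proof of Theorem~\ref{thm:main} applies with $N=8n$, and at most three
values of $\sigma$ are in use.  For each of them, $O(n/\sigma)$ nodes have more
than $\sigma$ leaves below them, and those last recomputed with this value store
at most $\sigma$ points each.  The total is $O(n)$.

\end{document}
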